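\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\br}{\mathbf{r}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A Sharp Tits Property for the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word of length $2m$ in the adjacent transpositions which represents the identity is shown to be reducible to the empty word using at most $\binom m2$ braid moves. This bound is sharp and independent of the rank. The method also proves the Reiner--Roichman upper bound on the diameter of the graph of reduced words for all large permutations in which one of the patterns $2413$, $3142$, $3412$ has positive density.
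\end{abstract}


\maketitle

\section{Introduction}

By a theorem of Tits~\cite{Tits}, any two maximal chains in an interval of the weak order are connected by braid moves. Adin, Brenti and Roichman~\cite{ABR} proved an analogous Tits property for their flag weak order on $\mathbb Z_r\wr S_n$, and asked how many moves are needed. For general intervals this question is open already when $r=1$. The central conjecture, due to Reiner and Roichman~\cite{RR}, states that the graph $G(w)$ of reduced words for $w\in S_n$ satisfies
\begin{equation}\label{e.RR}
\diam G(w)\le |L_2(w)|,
\end{equation}
where $L_2(w)$ is the set of rank two root subsystems inverted by $w$. Autord and Dehornoy~\cite{AD} proved the bound $(n-1)(n-2)\ell(w)$. Equality in (\ref{e.RR}) holds for the longest element~\cite{RR} and for permutations avoiding $231$ or $312$~\cite{DK}. Gaetz and Gao~\cite{GG} proved the companion lower bound $|L_2(w)|/2$, and conjectured that the number of $3412$ patterns may be subtracted from the right hand side of (\ref{e.RR}).

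This paper has two main results. The first settles the worst-case question for arbitrary closed walks in the Hasse diagram of the weak order, not only for those formed by two chains. A closed walk of length $2m$ can be contracted using at most $\binom m2$ braid moves, whatever the value of $n$, and this is best possible for every $m$ (Theorem~\ref{t.area}). It follows that the Coxeter presentation of the infinite symmetric group has Dehn function $L^2/8+O(L)$.

The second result concerns (\ref{e.RR}). Let $N(w)$ be the total number of occurrences of the patterns $2413$, $3142$ and $3412$ in $w$. If $N(w)=0$ then (\ref{e.RR}) holds with equality (Proposition~\ref{t.equality}). On the other hand, for every $\delta>0$ there is an $\varepsilon>0$ such that, for large $n$ and every $w\in S_n$,
\[
N(w)\ge\delta n^4\ \Longrightarrow\ \diam G(w)\le |L_2(w)|-\varepsilon n^4
\]
(Theorem~\ref{t.dense}). This proves the conjecture whenever one of the three patterns has positive density, with a saving of the order of magnitude predicted by Gaetz and Gao. The full conjecture is not proved here: the range $0<N(w)=o(n^4)$ remains.

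The proofs remove the wires of a wiring diagram one at a time. Sweeping away the top wire goes back to~\cite{AD,RR}, and averaging over two opposite sweeps is taken from~\cite{RR}. Here any wire which can be pulled to the bottom is allowed, and it is chosen at random, with weights that make its expected height small at all places in the diagram simultaneously. The weights solve an entropy maximization problem of the kind used in~\cite{CKLMS,KK}. The way in which costs are charged to triples of wires resembles the analysis of random pivots in~\cite{ACN}.

\medskip

Section 2 fixes notation. The cost of removing one wire is determined in Section 3, and the weights are introduced in Section 4. The two main results are proved in Sections 5 and 6. Some questions are collected in Section 7.

\section{Preliminaries}

Let $s_1,\dots,s_{n-1}$ be the adjacent transpositions in $S_n$, let $\ell$ be the length function, and let $[n]:=\{1,\dots,n\}$; see~\cite{BB} for background. A {\em braid move} on a word is either a {\em commutation} $s_is_j\leftrightarrow s_js_i$ $(|i-j|>1)$ or a {\em long move} $s_is_{i+1}s_i\leftrightarrow s_{i+1}s_is_{i+1}$. A {\em free move} inserts or deletes a factor $s_is_i$.

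A {\em loop} is a word which represents the identity. Its {\em area} is the least number of braid moves in a sequence of braid moves and free moves which takes it to the empty word.

The vertices of $G(w)$ are the reduced words for $w$, and its edges are the braid moves. Distance in $G(w)$ is denoted by $d$. The number $|L_2(w)|$ counts the pairs of disjoint inversions of $w$ together with the occurrences of $321$. Hence
\begin{equation}\label{e.L2}
|L_2(w)|\ge\binom{\ell(w)}2-3\binom n3 .
\end{equation}

A word $\bu$ is drawn from left to right as a diagram of $n$ wires, in which the letter $s_i$ is a crossing of the wires at heights $i$ and $i+1$. By a {\em letter} of $\bu$ we mean an occurrence of a generator; it {\em involves} two wires. A word is reduced if and only if no two wires cross twice. For a set $X$ of wires, $\bu|_X$ is the word whose diagram is obtained by erasing all other wires, and $\bu\setminus h$ is obtained by erasing the single wire $h$. Turning the diagram upside down gives the word $\bu^*$. Neither this operation nor reversal of words changes areas, distances, $|L_2(w)|$ or $N(w)$.

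Write $a\sim b$ if the wires $a$ and $b$ cross, and $a\prec b$ if $a$ is below $b$ throughout the diagram. Then $\prec$ is a partial order, and distinct wires are incomparable exactly when they cross. The words {\em minimal} and {\em maximal} refer to this order. In a reduced word, $a\prec b$ if and only if $a$ starts and ends below $b$. For sets of wires, $A\sim B$ (or $A\prec B$) means that the relation holds for all $a\in A$ and $b\in B$.

In a loop of length $2m$, two wires $a,b$ cross an even number $2m_{ab}$ of times, and $\sum_{a<b}m_{ab}=m$. The {\em loop of a pair} $\br,\br'$ of reduced words for $w$ is $\br$ followed by the reverse of $\br'$. It has $m=\ell(w)$ and all $m_{ab}\in\{0,1\}$.

\section{Pulling a Wire}

\begin{defn}
Let $h$ be a wire of a word $\bu$. For each letter $y$ not involving $h$, count the wires which are below $h$ at the time of $y$, with the two wires of $y$ counted as one. The {\em cost} $c(\bu,h)$ is the sum of these numbers.
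\end{defn}

Let $U_p:=s_1s_2\cdots s_{p-1}$, and let $U_p^{-1}$ be the reversed word. Denote by $\tilde\bu$ the word $\bu\setminus h$ with all indices increased by one.

\begin{lemma}\label{t.pull-loop}
For every loop $\bu$ and wire $h$,
\[
\area(\bu)\le c(\bu,h)+\area(\bu\setminus h).
\]
\end{lemma}

\begin{proof}
Let $h$ start at height $q$. Insert $U_q^{-1}U_q$ at the beginning of $\bu$, and move the second factor through $\bu$ letter by letter, as follows. Suppose that the next letter is $s_i$ and that $h$ is at height $p$ just before it.

If $s_i$ involves $h$ then $U_ps_i$ either equals $U_{p+1}$, or becomes $U_{p-1}$ after one free move. If $i>p$ then $U_ps_i$ becomes $s_iU_p$ after $p-1$ commutations. If $i<p-1$ then it becomes $s_{i+1}U_p$ after $p-3$ commutations and one long move.

Thus $c(\bu,h)$ braid moves lead to $U_q^{-1}\tilde\bu U_q$. Now contract $\tilde\bu$ and cancel the remaining letters.
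\end{proof}

In $G(w)$ free moves are not allowed. For a minimal wire, the same bound nevertheless holds. The proof adapts the usual sweeping argument for pseudolines (see, e.g., \cite{FW}), taking commutations into account.

\begin{lemma}\label{t.pull-reduced}
Let $\bu$ be the loop of a pair $\br,\br'$ of reduced words, and let $h$ be a minimal wire. Then
\[
d(\br,\br')\le c(\bu,h)+d(\br\setminus h,\br'\setminus h).
\]
\end{lemma}

\begin{proof}
Call a letter involving $h$ an {\em up-step} or a {\em down-step}, according to the motion of $h$. In a reduced word, an up-step and a down-step are never adjacent. If $c(\br,h)=0$ then $h$ is at the bottom during all other letters, so that $\br=U_p^{-1}\tilde\br U_q$, where $p$ and $q$ are the starting and ending heights of $h$. Since $c(\bu,h)=c(\br,h)+c(\br',h)$, it suffices to show that if $c(\br,h)>0$ then some braid move lowers $c(\br,h)$ by one and preserves $\br\setminus h$.

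Each of the following moves has this effect:
\begin{itemize}
\item[(a)] commuting an up-step with the next letter, or a down-step with the previous letter;
\item[(b)] a long move on the crossings of three wires $h,z,z'$, where $z$ and $z'$ cross below $h$.
\end{itemize}
Assume that $c(\br,h)>0$ but that no such move is available.

Call an up-step {\em inner} if some later letter does not involve $h$, and a down-step {\em inner} if some earlier letter does not involve $h$. There is a letter $y$, not involving $h$, at which some wire is below $h$. By minimality, this wire crosses $h$, either in an up-step before $y$ or in a down-step after $y$. Thus inner steps exist.

Let $x$ be an inner up-step, at which $h$ crosses $z$. Consider the maximal run of consecutive up-steps beginning with $x$, and the letter $y$ which follows it. Since (a) is not available, $y$ is the crossing of the two wires just below $h$. Since (b) is not available, the run consists of $x$ alone. Hence $y$ involves $z$; denote it by $v(x)$. Symmetrically, if $h$ crosses $z$ in an inner down-step $x$, then the letter $v(x)$ just before $x$ involves $z$ and not $h$.

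For an inner step $x$, let $z'$ be the second wire of $v(x)$. It is below $h$ at $v(x)$, so it crosses $h$ at some letter $x'$. The wires $h,z,z'$ bound a triangle $\Delta(x)$ below $h$, whose {\em base} is the part of $h$ between $x$ and $x'$. No wire crosses the side on $z$. Any other wire which meets $\Delta(x)$ therefore crosses the base once and the side on $z'$ once.

Choose $x$ with the shortest base. Suppose that a further wire crosses this base, at $x''$. That wire reaches the side on $z'$ while below $h$, so $x''$ is inner and $v(x'')$ lies in $\Delta(x)$. The second wire of $v(x'')$ is either $z'$ or passes through $\Delta(x)$, and in both cases it meets $h$ on the base. Then $\Delta(x'')$ has a shorter base, a contradiction.

Thus no wire enters $\Delta(x)$, and $x'$ is inner with $v(x')=v(x)$. The letters $x,v(x),x'$ are then consecutive, and (b) is available after all.
\end{proof}

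\section{Balanced Weights}

Throughout this section $\bu$ is a loop, $X$ is its set of wires and $M$ is the set of minimal wires. For distinct $g,h\in M$ let
\[
Z(g,h):=\{z\in X:\ z\succeq g,\ z\not\succeq h\}=\{z\in X:\ z\succeq g,\ z\sim h\}.
\]

\subsection{The Weights}

Given a probability distribution $\lambda$ on $M$, denote
\[
\mu_z:=\sum_{g\in M,\ g\preceq z}\lambda_g\qquad(z\in X).
\]

\begin{lemma}\label{t.weights}
There is a unique distribution $\lambda$ which maximizes $\prod_{z\in X}\mu_z$. It is strictly positive, and has the following properties.
\begin{itemize}
\item[(i)] The numbers $\omega(g,h):=\sum_{z\in Z(g,h)}1/\mu_z$ satisfy $\omega(g,h)=\omega(h,g)$.
\item[(ii)] If $Y\subseteq X$ and $D=\{g\in M:\ g\preceq z\text{ for some }z\in Y\}$ then $\lambda(D)\ge|Y|/|X|$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\mu_h=\lambda_h$ for $h\in M$, the product vanishes on the boundary of the simplex and its logarithm is strictly concave in the interior. There is therefore a unique maximum, and it is strictly positive. At this point the partial derivatives $\sum_{z\succeq h}1/\mu_z$ of the logarithm are all equal. Their average with respect to $\lambda$ is $|X|$, so that
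\[
\sum_{z\succeq h}\frac1{\mu_z}=|X|\qquad(\forall h\in M).
\]
Cancelling the common terms in the sums for $g$ and for $h$ gives (i). Also
\[
|X|\,\lambda(D)=\sum_{z\in X}\frac1{\mu_z}\sum_{g\in D,\ g\preceq z}\lambda_g ,
\]
and each $z\in Y$ contributes $1$ to the right hand side. This gives (ii).
\end{proof}

From now on $\lambda$ denotes this distribution. For a letter $y$, let $\sigma_y(h,z)$ be $1$ if $z$ is below $h$ at $y$, be $-1$ if $z$ is above $h$, and be $0$ if $y$ is a crossing of $h$ and $z$.

\begin{defn}
The {\em bias} of $h\in M$ is
\[
B(\bu,h):=\sum_y\sum_{z\sim h}\sigma_y(h,z),
\]
where $y$ ranges over all letters of $\bu$. The {\em gain} $\Gamma(\bu)$ is the sum of $\lambda_g\lambda_h$ over all quadruples $(g,h,z,y)$ in which $g,h\in M$ are distinct, $z\in Z(g,h)$, the letter $y$ does not involve $h$, and at $y$ the wire $h$ is above $g$ and below $z$.
\end{defn}

\begin{proposition}\label{t.balance}
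For every loop $\bu$,
\[
\sum_{h\in M}\lambda_hB(\bu,h)\le-2\,\Gamma(\bu).
\]
\end{proposition}

\begin{proof}
Fix a moment between letters, and define the signs $\sigma(h,z)=\pm1$ at this moment as above. If $z\in Z(g,h)$ then $z$ is not below $g$. Hence $\sigma(h,z)=\sigma(h,g)-2\chi(g,h,z)$, where $\chi(g,h,z)$ is $1$ if $h$ is above $g$ and below $z$, and is $0$ otherwise. Since $\sum_{g\preceq z}\lambda_g/\mu_z=1$ for every $z$,
\begin{align*}
\sum_{h\in M}\lambda_h\sum_{z\sim h}\sigma(h,z)
&=\sum_{g\ne h}\lambda_g\lambda_h\sum_{z\in Z(g,h)}\frac{\sigma(h,z)}{\mu_z}\\
&=\sum_{g\ne h}\lambda_g\lambda_h\,\omega(g,h)\,\sigma(h,g)
-2\sum_{g\ne h}\lambda_g\lambda_h\sum_{z\in Z(g,h)}\frac{\chi(g,h,z)}{\mu_z}.
\end{align*}
The first sum in the last line vanishes, because $\omega$ is symmetric and $\sigma$ is antisymmetric. Now average over the moments just before and just after a letter $y$, sum over $y$, and use $\mu_z\le1$.
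\end{proof}

\subsection{Three Wires}

It remains to compare cost with bias. For a triple of wires $T=\{h,a,b\}$ in which $h$ is minimal, let
\[
\gamma(T,h):=c(\bu|_T,h)-\tfrac12B(\bu|_T,h),\qquad
e(T):=m_{ha}m_{hb}+m_{ha}m_{ab}+m_{hb}m_{ab}.
\]
For a wire $h^*$ which is maximal in $T$, define $\gamma^*(T,h^*)$ in the same way from $\bu^*$.

\begin{lemma}\label{t.local}
For every $h\in M$,
\[
c(\bu,h)=\tfrac12B(\bu,h)+\sum_{z\sim h}\ \sum_{\{a,b\}\subseteq X\setminus\{h,z\}}m_{ab}
+\sum_{T\ni h}\gamma(T,h).
\]
\end{lemma}

\begin{proof}
Cost and bias are sums of terms, each determined by $h$, a letter $y$ and a wire $z$. Group the terms according to the set of wires concerned. Sets of size two contribute nothing, and a triple $T$ contributes $\gamma(T,h)$ to $c-\frac12B$.

For a set of size four, let $y$ be a crossing of $a$ and $b$. If $z\succ h$ then there is no contribution. If $z\sim h$ then the contribution to $c$ is $\frac12(1+\sigma_y(h,z))$, so the contribution to $c-\frac12B$ is $\frac12$. There are $2m_{ab}$ such letters $y$.
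\end{proof}

The inequality $\gamma(T,h)\le e(T)$ may fail, but the excess is recovered in the opposite direction.

\begin{lemma}\label{t.three}
If $h$ is minimal and $h^*$ is maximal in a triple $T$, then
\[
\gamma(T,h)+\gamma^*(T,h^*)\le2e(T).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $\gamma(T,h)>e(T)$. Let $T=\{h,a,b\}$, $p:=m_{ha}$, $q:=m_{hb}$ and $k:=m_{ab}$. If $p=q=0$ then $\gamma(T,h)=0$. If exactly one of $p,q$ is zero then $\gamma(T,h)=k\le e(T)$. Hence $p,q\ge1$.

The word $\bu|_T$ is a word in $s_1$ and $s_2$. Since $h$ crosses both other wires, the contribution of a letter to $\gamma(T,h)$ is as follows:
\[
\begin{array}{l|cc}
 & s_1 & s_2\\ \hline
\text{involving }h & 1/2 & -1/2\\
\text{not involving }h & 0 & 1
\end{array}
\]
Thus $\gamma(T,h)$ is an integer, and
\[
\gamma(T,h)\le p+q+2k=e(T)+1-(p-1)(q-1)-(p+q-2)k .
\]
It follows that $\gamma(T,h)=e(T)+1$, that all letters involving $h$ are $s_1$, and that all other letters are $s_2$. Some letter is $s_2$, since $h$ crosses two wires. Therefore $k\ge1$, which forces $p=q=1$ and $e(T)=2k+1$.

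All three pairs cross, so the table applies to $h^*$ with its columns interchanged. It gives $\gamma^*(T,h^*)=-2$ if $h^*=h$, and $\gamma^*(T,h^*)=2+(k-1)$ otherwise. In both cases $\gamma^*(T,h^*)\le2k=e(T)-1$.
\end{proof}

\section{The Area of a Loop}

\begin{thm}\label{t.area}
For every $n$, every loop $\bu$ of length $2m$ in $S_n$ satisfies
\[
\area(\bu)\le\frac12\Big(m^2-\sum_{a<b}m_{ab}^2\Big)\le\binom m2 .
\]
For every $m$ and $n\ge2m$ there is a loop of length $2m$ and area $\binom m2$.
\end{thm}

For the proof, consider the following {\em removal process}. Let $X_0$ be the set of all $n$ wires. Given $X_t$, choose a minimal wire $h_t$ of $\bu|_{X_t}$ according to the distribution $\lambda$ of that loop, and let $X_{t+1}:=X_t\setminus\{h_t\}$. Denote the expected total cost and gain by
\[
C(\bu):=\EE\sum_{t=0}^{n-1}c(\bu|_{X_t},h_t),\qquad
\Sigma(\bu):=\EE\sum_{t=0}^{n-1}\Gamma(\bu|_{X_t})\ge0 .
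\]

\begin{proposition}\label{t.main}
For every loop $\bu$ of length $2m$,
\[
C(\bu)+C(\bu^*)\le m^2-\sum_{a<b}m_{ab}^2-\Sigma(\bu)-\Sigma(\bu^*).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{t.local} at each step of the process for $\bu$, and sum. By Proposition~\ref{t.balance}, the bias terms have total expectation at most $-\Sigma(\bu)$.

Two disjoint pairs of wires contribute only at the step where the first of their four wires is removed. If this wire is $h$ and the pairs are $\{h,z\}$ and $\{a,b\}$, then the contribution is $m_{ab}$ when $m_{hz}\ge1$ and zero otherwise. It is thus at most $m_{hz}m_{ab}$.

Similarly, a triple $T$ contributes only once. Its contribution is $\gamma(T,h)$, where $h$ is the first wire of $T$ to be removed.

Now add the corresponding estimate for $\bu^*$. By Lemma~\ref{t.three}, the two contributions of $T$ add up to at most $2e(T)$, whichever wires are removed first. Two distinct pairs of wires are either disjoint or contained in a unique triple. Hence
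\[
C(\bu)+C(\bu^*)\le2\sum m_{ab}m_{a'b'}-\Sigma(\bu)-\Sigma(\bu^*),
\]
where the sum is over all sets of two distinct pairs $\{a,b\},\{a',b'\}$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.area}]
By Lemma~\ref{t.pull-loop}, the area is at most the total cost of any run of the process. Thus $\area(\bu)\le C(\bu)$, and also $\area(\bu)=\area(\bu^*)\le C(\bu^*)$. The upper bounds now follow from Proposition~\ref{t.main} and $\sum m_{ab}^2\ge m$.

For the lower bound we name the letters by their wires, as in~\cite{AD}. Given two disjoint pairs of wires $P$ and $Q$, record the crossings of $P$ and of $Q$ in order. This gives an element of the group $\langle P,Q\mid P^2=Q^2=1\rangle$. Free moves do not change it. Neither do long moves, since a long move concerns at most one of the two pairs. It can only be changed by commuting a crossing of $P$ with a crossing of $Q$.

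For the loop $(s_1s_3\cdots s_{2m-1})^2$ this element is $PQPQ\ne1$ for $\binom m2$ choices of $\{P,Q\}$, and each choice requires a commutation of its own.
\end{proof}

\begin{rem}
The bound is also asymptotically sharp when $m=\binom n2$. Take two reduced words for the longest element which cross the pairs of wires in opposite orders. By the same argument, their loop has area at least $3\binom n4=(1-o(1))\binom m2$.
\end{rem}

Recall that the Dehn function of a presentation assigns to $L$ the largest number of relators needed to trivialize a word of length at most $L$ representing the identity.

\begin{corollary}
The presentation of $S_\infty=\bigcup_nS_n$ by the relations $s_i^2=1$ and the braid relations has Dehn function $L^2/8+O(L)$.
\end{corollary}

\begin{proof}
Inverse letters can be eliminated with at most $L$ relators, so it only remains to count free moves. If $h$ is minimal and $k=\sum_zm_{hz}$, then at most $k$ wires start below $h$ and $h$ has $k$ down-steps. The proof of Lemma~\ref{t.pull-loop} therefore uses at most $3k$ free moves to remove $h$, and the whole process uses at most $3m$.
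\end{proof}

\section{Graphs of Reduced Words}

\subsection{The Case of Equality}

The following statement extends the result of Dahlberg and Kim~\cite{DK} on permutations avoiding $231$ or $312$.

\begin{proposition}\label{t.equality}
If $w$ avoids $2413$, $3142$ and $3412$ then $\diam G(w)=|L_2(w)|$.
\end{proposition}

\begin{proof}
Use induction on $n$. For $n\ge2$, a permutation avoiding $2413$ and $3142$ is a direct sum or a skew sum of two smaller permutations $w_1,w_2$~\cite{BBL}. For a direct sum it is proved in~\cite{DK} that
\[
\diam G(w)=\diam G(w_1)+\diam G(w_2)+\ell(w_1)\ell(w_2),
\]
and $|L_2(w)|$ satisfies the same recursion.

In a skew sum avoiding $3412$, one of the summands is decreasing. Hence some wire $h$ crosses all others. Let $\bar w$ be obtained by erasing $h$, and let $k:=(n-2)\ell(\bar w)$. Then $|L_2(w)|=|L_2(\bar w)|+k$.

The wire $h$ is both minimal and maximal, and $c(\bu,h)+c(\bu^*,h)=2k$ for the loop $\bu$ of any pair of reduced words for $w$. By Lemma~\ref{t.pull-reduced}, $\diam G(w)\le\diam G(\bar w)+k$.

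Conversely, take two words at maximal distance in $G(\bar w)$. Insert $h$ below all crossings of the first and above all crossings of the second. The resulting reduced words for $w$ have costs $0$ and $k$. A braid move involving $h$ changes the cost by one and preserves the word for $\bar w$, while any other braid move preserves the cost. The distance between the two words is therefore at least $\diam G(\bar w)+k$.
\end{proof}

\subsection{Positive Density}

\begin{thm}\label{t.dense}
For every $\delta>0$ there exist $\varepsilon>0$ and $n_0$ such that, if $n\ge n_0$ and $w\in S_n$ satisfies $N(w)\ge\delta n^4$, then
\[
\diam G(w)\le|L_2(w)|-\varepsilon n^4 .
\]
\end{thm}

Let $\bu$ be the loop of a pair $\br,\br'$ of reduced words for $w$. By Lemma~\ref{t.pull-reduced}, $d(\br,\br')$ is at most $C(\bu)$ and at most $C(\bu^*)$. Proposition~\ref{t.main} and (\ref{e.L2}) thus give
\begin{equation}\label{e.distance}
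d(\br,\br')\le|L_2(w)|+3\binom n3-\frac{\Sigma(\bu)+\Sigma(\bu^*)}2 .
\end{equation}
We have to show that one of the two expected gains has order $n^4$. This takes four lemmas.

\begin{lemma}\label{t.grid}
Suppose that, in a reduced word, each wire of a set $P$ starts below and ends above each wire of a set $Q$. For a crossing $y$ between $P$ and $Q$, let $i(y)$ and $j(y)$ be the numbers of wires of $P$ and of $Q$, respectively, which pass through or above $y$. Then $y\mapsto(i(y),j(y))$ is a bijection onto $[|P|]\times[|Q|]$.
\end{lemma}

\begin{proof}
The $i$th highest wire of $P$ is below the $j$th highest wire of $Q$ at the start, and above it at the end. This can only change at a crossing $y$ with $(i(y),j(y))=(i,j)$. The map is therefore onto, and there are exactly $|P||Q|$ crossings.
\end{proof}

\begin{lemma}\label{t.pairs}
For the loop $\bu$ of any pair of reduced words and any integer $k\ge1$,
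\[
\Gamma(\bu)\ge\frac{k^3}3\sum\lambda_g\lambda_h ,
\]
where the sum is over the unordered pairs $\{g,h\}\subseteq M$ for which $|Z(g,h)|>k$ and $|Z(h,g)|>k$.
\end{lemma}

\begin{proof}
Fix such a pair, where $g$ starts below $h$ in $\br$. Choose $k$-element subsets $P\subseteq Z(g,h)\setminus\{g\}$ and $Q\subseteq Z(h,g)\setminus\{h\}$. A wire of $P$ ends above $g$ and crosses $h$, so it starts below $h$. Similarly, a wire of $Q$ starts above $h$ and ends below $g$. Thus Lemma~\ref{t.grid} applies.

A crossing $y$ between $P$ and $Q$ lies above both $g$ and $h$. If $g$ is below $h$ at $y$, then $(g,h,z,y)$ contributes to the gain for $i(y)$ wires $z\in P$. Otherwise $(h,g,z,y)$ contributes for $j(y)$ wires $z\in Q$. It remains to note that $\sum_{i,j\le k}\min(i,j)\ge k^3/3$.
\end{proof}

A {\em box} is the set of all wires of $\br$ whose starting heights lie in a given interval and whose ending heights lie in a given interval. Call four disjoint boxes $(H,H',V,V')$ {\em linked} if
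\[
H\prec H',\qquad V\prec V',\qquad V\sim H\sim V'\sim H',
\]
and all of $H$ starts below all of $V$. In this case $H$ ends above $V$ and $V'$, and consequently $H'$ ends above and starts below $V'$. It follows that $(V',V,H',H)$ is linked in $\br^*$.

\begin{lemma}\label{t.boxes}
For every $\delta>0$ there is $0<\theta\le1$ with the following property. If $N(w)\ge\delta n^4$ then, possibly after reversing the words, there are four linked boxes with at least $\theta n$ wires each.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1$. Let $J:=\lceil1/\delta\rceil$ and $\theta:=\delta/J^2$. Cut $[n]$ into $J$ intervals of size at most $\lceil n/J\rceil$; this partitions the wires into $J^2$ boxes. At most $n^4/(2J)$ quadruples of wires contain two wires which start, or end, in the same interval. At most $J^2\theta n^4/6$ quadruples meet a box with fewer than $\theta n$ wires. Together these are fewer than $\delta n^4$, so some occurrence of one of the three patterns is of neither kind.

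The four boxes containing this occurrence are related to each other as its entries are. The required order and crossing relations hold for $(H,H',V,V')=(1,3,2,4)$ in $2413$, and for $(3,4,1,2)$ in $3142$ and $3412$. If $H$ starts above $V$, reverse the words.
\end{proof}

Linked boxes are useful only if the process reaches $H$ before it exhausts $V$. The next lemma shows that this happens, unless there is a large gain anyway.

\begin{lemma}\label{t.survival}
Let $0<\theta\le1$, $K:=9/\theta$ and $\eta:=\theta e^{-2K}/10$. Let $H\sim V$ be boxes with at least $\theta n$ wires each. Let $R$ be the number of steps $t$ of the removal process at which $h_t\in H$ and $|V\cap X_t|\ge\eta n$. If $n$ is large enough in terms of $\theta$, then
\[
\Sigma(\bu)\ge\theta\eta^5n^4/24\qquad\text{or}\qquad \EE R\ge\theta\eta n/2 .
\]
\end{lemma}

\begin{proof}
Let $\tau\le n$ be the first time $t$ at which $|V\cap X_t|<\eta n$ or $|H\cap X_t|<\theta n/2$. At time $t$, the symbols $M,\lambda,\mu,Z,\omega$ refer to $\bu|_{X_t}$. Call $t<\tau$ {\em special} if
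\begin{equation}\label{e.special}
\lambda(H\cap M)\ge\theta/8\qquad\text{or}\qquad\Gamma(\bu|_{X_t})\ge\theta\eta^4n^3/24 .
\end{equation}
Put $f_t:=|V\cap X_t|+3\eta n$ and $k:=\lceil\eta n\rceil$. We first show that if $t<\tau$ is not special then
\begin{equation}\label{e.hazard}
\lambda(V\cap M)\le Kf_t/n .
\end{equation}

Let $H_1$ consist of the wires $h\in H\cap X_t$ such that at least $\theta n/9$ wires of $H\cap X_t$ start above $h$, and at least $\theta n/9$ of them end above $h$. Then
\[
|H_1|\ge\theta n/2-2\lceil\theta n/9\rceil\ge\theta n/4 .
\]
Let $D$ be the set of $g\in M\setminus H$ with $g\prec h$ for some $h\in H_1$. It is disjoint from $V$. By Lemma~\ref{t.weights}(ii), and since $t$ is not special, $\lambda(D)>\theta/8$.

As $H$ is a box, each $g\in D$ either starts below all of $H$ or ends below all of $H$. By the choice of $H_1$, in both cases $g\prec z$ for at least $\theta n/9$ wires $z\in H\cap X_t$. These wires cross all of $V$, so
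\begin{equation}\label{e.deep}
|Z(g,v)|\ge\theta n/9>k\qquad(\forall g\in D,\ v\in V\cap M).
\end{equation}
Let $V_g:=\{v\in V\cap M:\ |Z(v,g)|\le k\}$. If $\lambda((V\cap M)\setminus V_g)>\eta$ for all $g\in D$, then Lemma~\ref{t.pairs} would make $t$ special. We may thus fix $g\in D$ with $\lambda(V\cap M)\le\eta+\lambda(V_g)$.

Suppose that $z\in Z(v,g)\setminus V$ for some $v\in V_g$. As $V$ is a box, $z$ either starts above all of $V$ or ends above all of $V$. In the first case $z\in Z(v_1,g)$, where $v_1$ is the wire of $V_g$ which ends lowest. In the second case $z\in Z(v_2,g)$, where $v_2$ is the wire of $V_g$ which starts lowest. The union of the sets $Z(v,g)$, $v\in V_g$, therefore has at most $|V\cap X_t|+2k$ elements. By (\ref{e.deep}) and Lemma~\ref{t.weights}(i),
\[
\frac{\theta n}9\,\lambda(V_g)\le\sum_{v\in V_g}\lambda_v\,\omega(g,v)
=\sum_{v\in V_g}\ \sum_{z\in Z(v,g)}\frac{\lambda_v}{\mu_z}
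\le|V\cap X_t|+2k ,
\]
since each $z$ contributes at most $1$ to the double sum. For large $n$ this gives (\ref{e.hazard}).

\smallskip

Let $\alpha:=1-K/n$, and let $\xi_t$ be $1$ if $t$ is special and $0$ otherwise. By (\ref{e.hazard}),
\[
\EE(f_{t+1}\mid X_0,\dots,X_t)\ge\alpha f_t-\xi_t\qquad(t<\tau).
\]
Multiplying by $\alpha^{-t-1}$ and summing over $t<\tau$, we get
\[
\EE\Big(\alpha^{-\tau}f_\tau+\sum_{t<\tau}\alpha^{-t-1}\xi_t\Big)\ge f_0\ge\theta n .
\]
Since $\alpha^{-n}\le e^{2K}$ for $n\ge2K$, it follows that
\[
\EE f_\tau+\EE\sum_{t<\tau}\xi_t\ge10\eta n .
\]
Now either $|V\cap X_\tau|<\eta n$ or $R\ge\theta n/2$, so that $f_\tau\le4\eta n+2R/\theta$. The expected numbers of special times of the two kinds in (\ref{e.special}) are at most $8\,\EE R/\theta$ and $24\,\Sigma(\bu)/(\theta\eta^4n^3)$, respectively. Altogether
\[
\frac{10\,\EE R}{\theta}+\frac{24\,\Sigma(\bu)}{\theta\eta^4n^3}\ge6\eta n ,
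\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.dense}]
Take $\theta$ and linked boxes $(H,H',V,V')$ as in Lemma~\ref{t.boxes}, and $\eta$ as in Lemma~\ref{t.survival}. Let $F:=\lfloor\theta\eta^2n^2/8\rfloor$.

Consider two families of letters of $\br$: the crossings between $H$ and $V$, and the crossings between $H'$ and $V'$. Each has at least $\theta^2n^2\ge F$ members. Take the shortest suffix of $\br$ which contains $F$ members of one family. Passing to $\bu^*$ and $(V',V,H',H)$ interchanges the families and does not affect (\ref{e.distance}). We may therefore assume that the suffix contains a set $Y$ of $F$ crossings between $H'$ and $V'$, and fewer than $F$ crossings between $H$ and $V$.

For $y\in Y$, let $j(y)$ be the number of wires of $V'$ passing through or above $y$. By Lemma~\ref{t.grid} each value of $j$ is taken at most $n$ times, so
\[
\sum_{y\in Y}j(y)\ge\frac{F^2}{2n}.
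\]
Call $h\in H$ {\em good} if it has fewer than $\eta n/2$ crossings with $V$ in the suffix. At most $2F/(\eta n)\le\theta\eta n/4$ wires of $H$ are not good.

Consider a time $t$ with $|V\cap X_t|\ge\eta n$, and a good wire $h$ which is minimal in $X_t$. Only minimal wires are ever removed, so $H'\cup V'\subseteq X_t$. At least $\eta n/2$ wires $v\in V\cap X_t$ are below $h$ throughout the suffix. By Lemma~\ref{t.weights}(ii), the minimal wires $g$ with $g\preceq v$ for some such $v$ have total weight at least $\eta/2$. Each of them is below $h$ throughout the suffix, and satisfies $V'\subseteq Z(g,h)$.

Every $y\in Y$ lies above $h$, since $h\prec H'$. Hence $(g,h,z,y)$ contributes to the gain whenever $z\in V'$ passes through or above $y$. The quadruples with second entry $h$ thus contribute at least
\[
\lambda_h\cdot\frac\eta2\cdot\frac{F^2}{2n}
\]
to $\Gamma(\bu|_{X_t})$. Here $\lambda_h$ is the conditional probability that $h_t=h$. Summing over good $h$ and over $t$, and taking expectations, we obtain
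\[
\Sigma(\bu)\ge\frac{\eta F^2}{4n}\Big(\EE R-\frac{\theta\eta n}4\Big).
\]
By Lemma~\ref{t.survival},
\[
\Sigma(\bu)\ge\min\Big(\frac{\theta\eta^5n^4}{24},\ \frac{\theta\eta^2F^2}{16}\Big).
\]
For large $n$ the right hand side is at least $4\varepsilon n^4$, with $\varepsilon>0$ depending only on $\delta$. Since $\br$ and $\br'$ were arbitrary, (\ref{e.distance}) completes the proof.
\end{proof}

\section{Final Remarks and Open Problems}

By Theorem~\ref{t.dense}, any sequence of counterexamples to (\ref{e.RR}) with $n\to\infty$ has $N(w)=o(n^4)$. The present argument does not reach this range, because the gain may be smaller there than the cubic term in (\ref{e.distance}).

\begin{problem}
Prove (\ref{e.RR}) for the remaining permutations.
\end{problem}

Proposition~\ref{t.equality} suggests that Theorem~\ref{t.dense} has a converse.

\begin{problem}
Does $N(w)=o(n^4)$ imply that $\diam G(w)\ge|L_2(w)|-o(n^4)$?
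\end{problem}

The proof of Theorem~\ref{t.dense} gives an $\varepsilon$ which is exponentially small in a power of $1/\delta$. For the pattern $3412$, the conjecture of Gaetz and Gao predicts a linear dependence.

\medskip

Finally, it would be interesting to find the analogue of Theorem~\ref{t.area} for other Coxeter groups, and for the flag weak order with the pseudo-Coxeter moves of~\cite{ABR}. The weights of Lemma~\ref{t.weights} exist for every finite poset. Lemma~\ref{t.three}, however, uses the symmetry $\bu\mapsto\bu^*$, which has no counterpart in type $B$.

\end{document}
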